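# A short proof that Cantor's uniqueness theorem fails along subsequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozma and Olevskiĭ constructed a nontrivial trigonometric series whose coefficients tend to zero and whose partial sums tend to zero everywhere along a subsequence. We give a short, self-contained proof. The series is a product $f_0(x)\prod_k h_k(\lambda_kx^2)$, and the estimates need only integration by parts and the boundedness of the Fresnel integral. With explicit parameters, the same product has support of upper Minkowski dimension less than $1$. This answers a question of Kozma and Olevskiĭ.

## 1. Introduction

Cantor proved that a trigonometric series converging to zero everywhere has zero coefficients. Kozlov [2] showed that this fails if convergence is required only along a subsequence of partial sums, but his coefficients are large. Ulyanov [4] conjectured that there is no example with coefficients tending to zero. Kozma and Olevskiĭ disproved the conjecture. The following is their main result [3, Theorem 1].

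**Theorem 1.** *There are complex numbers $c_l$, not all zero, with $c_l\to0$ as $|l|\to\infty$, and integers $n_k\to\infty$, such that*
$$\lim_{k\to\infty}\sum_{|l|\le n_k}c_le^{ilx}=0\qquad\text{for every }x\in[0,2\pi].$$

### The known proof

The only earlier proof I know is the one in [3, §2]. It has five steps.

1. A Vandermonde matrix is inverted to produce a function with a partial sum that is small on the function's support.
2. Its Fourier coefficients are reduced by a Menshov-type construction. The circle is cut into many arcs, and the $j$-th arc carries a copy of the function dilated by $r^3+jr$. The resulting spectra are truncated and shown to interlace. This is the main technical step.
3. A second dilation and truncation places this block inside the support of a given function.
4. Iteration produces a limiting distribution and gives convergence on its support.
5. The Riemann–Rajchman localisation principle gives convergence off the support.

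### What is new

We keep the iteration of step 4, and the idea from [3] of making a partial sum small on the support. The other steps are replaced or removed.

* **One substitution replaces steps 2 and 3.** We pass from $f(x)$ to $f(x)h(\lambda x^2)$ on $[2,3]$. This spreads the $q$-th harmonic of $h$ over the frequencies between $4q\lambda$ and $6q\lambda$. So the new coefficients are small, and a cut at frequency $7\lambda$ keeps just the harmonics $q=-1,0,1$.
* **Step 5 disappears.** We obtain a formula for the partial sums that holds on the whole circle, and convergence at every point is read off from it. The proof of Theorem 1 uses neither localisation nor distributions.
* **Step 1 becomes a formula.** The function $h$ is a bump plus a multiple of its second derivative.

Spreading a spectrum by a nonlinear phase is a classical device for constructing singular measures with small Fourier coefficients. It appears in the work of Wiener and Wintner [5] and of Ivashev-Musatov (see Körner [1]). Here we use it to control a partial sum at the same time.

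Section 2 contains the whole proof of Theorem 1. Section 3 is a supplement, in which explicit parameters give the following.

**Theorem 2.** *Let $A\ge32$ be an integer. The series in Theorem 1 can be chosen so that all of the following hold:*

1. *$n_k=7L^{A^k}$ for some integer $L$;*
2. *$c_l=O(|l|^{-1/2+14/A})$;*
3. *the support of the distribution $\sum c_le^{ilx}$ has upper Minkowski dimension at most $1-\dfrac{2}{A(A+2)}$.*

Doubly exponential $n_k$, and coefficients in $\ell^{2+\varepsilon}$, were announced without proof in [3, §1.2]. That section also asks for an example whose support has dimension less than $1$, and part 3 provides one. By [3, Theorem 3], the upper Minkowski dimension is always at least $(\sqrt{17}-3)/2$.

### Notation

We write
$$\widehat f(l)=\frac1{2\pi}\int_0^{2\pi}f(x)e^{-ilx}\,dx,\qquad S_nf(x)=\sum_{|l|\le n}\widehat f(l)e^{ilx},\qquad \|f\|=\max_{0\le j\le2}\sup|f^{(j)}|.$$
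"Smooth" means $C^\infty$. The letter $C$ denotes absolute constants, not always the same.

## 2. Proof of Theorem 1

**Lemma 3.** *For $0<\delta\le1$ there is a smooth $2\pi$-periodic function $h_\delta$ that vanishes outside $[-\delta,\delta]+2\pi\mathbb Z$ and satisfies $S_1h_\delta(y)=1-\cos y$.*

*Proof.* Take a smooth, even, $2\pi$-periodic $b\ge0$ that vanishes outside this set and has $\widehat b(0)=1$. Then $\beta:=\widehat b(1)=\widehat b(-1)\ge\cos1>0$. Put
$$h_\delta=b+\Big(1+\frac1{2\beta}\Big)b''.$$
Since $\widehat{b''}(l)=-l^2\,\widehat b(l)$, we have $\widehat{h_\delta}(0)=1$ and $\widehat{h_\delta}(\pm1)=-\frac12$. ∎

**Lemma 4.** *Let $f$ be smooth and supported in $[2,3]$. Let $h$ be smooth and $2\pi$-periodic, with $\widehat h(0)=1$. For an integer $\lambda\ge1$ put $g(x)=f(x)h(\lambda x^2)$. Then, for all $l\in\mathbb Z$ and $x\in[0,2\pi]$,*
$$|\widehat g(l)-\widehat f(l)|\le \frac{C\|f\|\,\|h\|}{\sqrt\lambda},\tag{a}$$
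$$\big|S_{7\lambda}g(x)-f(x)\,(S_1h)(\lambda x^2)\big|\le \frac{C\|f\|\,\|h\|}{\lambda}.\tag{b}$$

*Proof.* We may assume $\|f\|=1$. Expanding $h$ in its Fourier series gives the uniformly convergent sum
$$g=\sum_{q\in\mathbb Z}\widehat h(q)u_q,\qquad u_q(x)=f(x)e^{iq\lambda x^2},\qquad \sum_q|\widehat h(q)|\le C\|h\|.$$
Note that $2\pi\,\widehat{u_q}(l)=\int_2^3fe^{i\phi}$, where $\phi(x)=q\lambda x^2-lx$.

(a) Let $q\ne0$. The Fresnel integrals $\int_s^te^{\pm iy^2}dy$ are bounded uniformly in $s$ and $t$. Completing the square therefore gives $\big|\int_2^xe^{i\phi}\big|\le C(|q|\lambda)^{-1/2}$ for all $x$. After one integration by parts,
$$|\widehat{u_q}(l)|\le C(|q|\lambda)^{-1/2}.\tag{1}$$
Since $g-f=\sum_{q\ne0}\widehat h(q)u_q$, this proves (a).

(b) Suppose that $|\phi'|\ge R>0$ and $|\phi''|\le4R$ on $[2,3]$. Two integrations by parts, using $\phi'''=0$, give
$$2\pi|\widehat{u_q}(l)|=\left|\int_2^3\Big(\frac{f''}{(\phi')^2}-\frac{3f'\phi''}{(\phi')^3}+\frac{3f\,(\phi'')^2}{(\phi')^4}\Big)e^{i\phi}\right|\le\frac C{R^2}.\tag{2}$$
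Here $\phi'=2q\lambda x-l$ and $\phi''=2q\lambda$. We apply (2) in two cases.

* If $|q|\le1$ and $|l|>7\lambda$, then $|\phi'|\ge|l|-6\lambda$, and we may take $R=|l|/7$. As $u_q$ is the sum of its Fourier series on $[0,2\pi]$,
$$|S_{7\lambda}u_q-u_q|\le\sum_{|l|>7\lambda}\frac C{l^2}\le\frac C\lambda .$$
* If $|q|\ge2$ and $|l|\le7\lambda$, then $|\phi'|\ge(4|q|-7)\lambda$, and we may take $R=|q|\lambda/2\ge\lambda$. Hence
$$|S_{7\lambda}u_q|\le(14\lambda+1)\frac C{\lambda^2}\le\frac C\lambda .$$

Multiply by $\widehat h(q)$ and sum over $q$. Since $\sum_{|q|\le1}\widehat h(q)u_q(x)=f(x)(S_1h)(\lambda x^2)$, this proves (b). ∎

**The construction.** Fix a smooth $f_0$ supported in $[2,3]$ with $\widehat{f_0}(0)=1$, and an integer $\lambda_0\ge1$. Throughout, $n_k=7\lambda_k$. For $k\ge1$ define
$$f_k(x)=f_{k-1}(x)\,h_{\delta_k}(\lambda_kx^2),$$
with parameters chosen as follows. First take $\delta_k\in(0,1]$ so small that
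$$\delta_k^2\,\sup|f_{k-1}|\le2^{-k}.\tag{3}$$
Then use Lemma 4 to take an integer $\lambda_k>\lambda_{k-1}$ so large that, for all $l\in\mathbb Z$ and $x\in[0,2\pi]$,
$$|\widehat{f_k}(l)-\widehat{f_{k-1}}(l)|\le\frac{2^{-k}}{2n_{k-1}+1},\tag{4}$$
$$\big|S_{n_k}f_k(x)-f_{k-1}(x)\big(1-\cos(\lambda_kx^2)\big)\big|\le2^{-k}.\tag{5}$$

**The coefficients.** By (4), the limits $c_l=\lim_k\widehat{f_k}(l)$ exist, and
$$|c_l-\widehat{f_k}(l)|\le\frac{2^{-k}}{2n_k+1}\qquad(l\in\mathbb Z,\ k\ge0).\tag{6}$$
So $(c_l)$ is a uniform limit of sequences tending to zero, and hence $c_l\to0$. Taking $k=l=0$ in (6) shows that $c_0\ne0$.

**The partial sums.** By (5) and (6), for every $x\in[0,2\pi]$,
$$\Big|\sum_{|l|\le n_k}c_le^{ilx}-P_k(x)\Big|\le2^{1-k},\qquad\text{where } P_k(x)=f_{k-1}(x)\big(1-\cos(\lambda_kx^2)\big).$$
Fix $x$. There are two possibilities.

* Some $f_j(x)$ is zero. Then $P_k(x)=0$ for all $k>j$.
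* No $f_j(x)$ is zero. Then, for every $k$, we have $h_{\delta_k}(\lambda_kx^2)\ne0$, so $\lambda_kx^2$ lies within $\delta_k$ of $2\pi\mathbb Z$. Hence $1-\cos(\lambda_kx^2)\le\delta_k^2$, and (3) gives $|P_k(x)|\le2^{-k}$.

In both cases $P_k(x)\to0$. This proves Theorem 1. ∎

## 3. Explicit parameters: proof of Theorem 2

Fix a smooth even $B\ge0$ supported in $[-1,1]$ with $\int B=2\pi$. In Lemma 3 take $b(y)=\delta^{-1}B(y/\delta)$ for $|y|\le\pi$. Since $\beta\ge\cos1$, this gives $\|h_\delta\|\le C\delta^{-5}$.

For a large integer $L$ put
$$\lambda_k=L^{A^k},\qquad \delta_k=\lambda_{k-1}^{-2}.$$
At step $k\ge1$ we write $m=\lambda_{k-1}$. Thus $\lambda_k=m^A$ and $m\ge\max(L,2^k)$.

**Part 1.** We must check that these parameters satisfy (3), (4) and (5).

We first show by induction that $\|f_k\|\le\lambda_k^3$. For $k=0$ this holds when $L$ is large. If it holds for $k-1$, then
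$$\|f_{k-1}\|\,\|h_{\delta_k}\|\le Cm^{13}.\tag{7}$$
The product and chain rules now give $\|f_k\|\le Cm^{13}\lambda_k^2$. This is at most $\lambda_k^3$ once $L$ exceeds an absolute constant.

The left side of (3) is therefore at most $m^{-4}m^3\le2^{-k}$. By Lemma 4 and (7), the left sides of (4) and (5) are at most $Cm^{13-A/2}\le Cm^{-3}$. Their right sides are at least $1/(15m^2)$. So if $L$ is large, all three conditions hold for every $k$.

**Part 2.** In the proof of Lemma 4 we have in fact
$$|\widehat{u_q}(l)|\le C\max(\lambda,|l|)^{-1/2}\qquad(q\ne0).$$
This follows from (1) if $|l|\le7|q|\lambda$, and from (2) with $R=|l|/7$ otherwise.

Let $l\ne0$ and $M=\max(\lambda_k,|l|)$, so that $m^{14}\le M^{14/A}$. Using (7) and $14/A<1/2$, we get
$$|\widehat{f_k}(l)-\widehat{f_{k-1}}(l)|\le Cm^{13}M^{-1/2}\le Cm^{-1}M^{-1/2+14/A}\le C\,2^{-k}|l|^{-1/2+14/A}.$$
Summing over $k$ and using $\widehat{f_0}(l)=O(l^{-2})$ proves part 2.

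**Part 3.** Let $K$ be the support of $\sum c_le^{ilx}$. By (6), the $f_k$ converge to this series as distributions on the circle. Their supports decrease, so for every $k\ge1$,
$$K\subset\operatorname{supp}f_k\subset\{x\in[2,3]:\operatorname{dist}(\lambda_kx^2,2\pi\mathbb Z)\le\delta_k\}.$$
The last set consists of at most $C\lambda_k$ intervals, each of length at most
$$r_k:=\delta_k/\lambda_k=\lambda_{k-1}^{-(A+2)}.$$

Put $\eta=2/(A(A+2))$, so that $\delta_k=r_{k+1}^{\eta}$. Given a small $r>0$, choose $k$ with $r_{k+1}<r\le r_k$. The number of intervals of length $r$ needed to cover $K$ is at most
$$C\lambda_k\frac{r_k}{r}=\frac{C\delta_k}{r}\le Cr^{-(1-\eta)}.$$
Hence $K$ has upper Minkowski dimension at most $1-\eta$. ∎

## References

[1] T. W. Körner, *On the theorem of Ivašev-Musatov. I*, Ann. Inst. Fourier **27** (1977), no. 3, 97–115.

[2] V. Ya. Kozlov, *On complete systems of orthogonal functions* (Russian), Mat. Sbornik **26(68)** (1950), 351–364.

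[3] G. Kozma and A. Olevskiĭ, *Cantor uniqueness and multiplicity along subsequences*, Algebra i Analiz **32** (2020), no. 2, 85–106; St. Petersburg Math. J. **32** (2021), no. 2, 261–277. Section and theorem numbers refer to arXiv:1804.06902.

[4] P. L. Ulyanov, *Solved and unsolved problems in the theory of trigonometric and orthogonal series*, Russian Math. Surveys **19** (1964), no. 1, 1–62.

[5] N. Wiener and A. Wintner, *Fourier–Stieltjes transforms and singular infinite convolutions*, Amer. J. Math. **60** (1938), 513–522.
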